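# The Price of Anarchy of Symmetric Matroid Congestion Games via Girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pure Nash equilibria of congestion games in which every player picks a basis of the same matroid and the delays are polynomials of degree $d$. We show that the price of anarchy is $\Theta(2^d)$ for uniform matroids and $\Theta(3^d)$ for paving matroids.

More generally, we determine the exponential growth rate for every value $j$ of the rank plus one minus the girth. It is the integer $m$ satisfying $\lfloor(\mathrm e-2)(m-1)!\rfloor\le j<\lfloor(\mathrm e-2)\,m!\rfloor$. With no assumption on the girth, symmetric games on transversal matroids are exactly as inefficient as arbitrary congestion games, for every degree.

Finally, for paving matroids with affine delays, we narrow the known range $[16/11,\,17/7]$ to $[1.5014,\,7/4]$. The upper bound is a dual fitting argument. We do not determine the exact affine constant.

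## 1 Introduction

The price of anarchy [KP99] compares the social cost of the worst Nash equilibrium of a game with the optimal social cost. For congestion games with arbitrary strategy sets it is known exactly. It equals $5/2$ for affine delays [AAE05, CK05], and it grows like $d^{\,d(1-o(1))}$ for polynomial delays of degree $d$ [ADG+11].

Structured strategy sets can do much better. If all players choose a single resource from a common list, the price of anarchy is only $\Theta(d/\log d)$ [Fot10]. These are the symmetric games on matroids of rank one. It is thus natural to ask which properties of a matroid keep equilibria efficient.

Two classes have received most attention. In a *uniform* matroid of rank $r$, any $r$ resources form a basis. In a *paving* matroid, any $r-1$ resources are independent. The latter class is conjectured to contain almost all matroids [MNWW11].

Hao and Michini [HM24] bounded the price of anarchy for both classes. To our knowledge, their bounds for degree $d$ are the best available, and have order $2^d d/\log d$ for uniform matroids and $4^d d/\log d$ for paving matroids. For paving matroids with affine delays they proved that the value lies between $13/9$ and $17/7$. The lower bound was recently raised to $16/11$ [Sen26].

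In this paper we find the correct order of growth for both classes, and show that they are the first two steps of a hierarchy governed by the girth.

### Our contributions

Call a matroid of rank $r$ *$j$-paving* if every set of at most $r-j$ elements is independent. Uniform matroids are the case $j=0$ and paving matroids are the case $j=1$. Let $\mathrm{PoA}_j(d)$ be the supremum of the pure price of anarchy over symmetric games on $j$-paving matroids with delays of degree at most $d$. Define
$$J_m:=\sum_{i=2}^m\frac{m!}{i!}=\lfloor(\mathrm e-2)\,m!\rfloor,\qquad\text{so that}\qquad J_1,J_2,J_3,J_4,J_5=0,1,4,17,86 .$$

Our main result (Theorems 5 and 6) is that, whenever $J_{m-1}\le j<J_m$,
$$\kappa_m\, m^d\;\le\;\mathrm{PoA}_j(d)\;\le\;3(d+1)\,m^{d+1},$$
where $\kappa_m>0$ does not depend on $d$. The growth rate $\lim_{d\to\infty}\mathrm{PoA}_j(d)^{1/d}$ is therefore as follows.

| $j$ | $0$ | $1$ to $3$ | $4$ to $16$ | $17$ to $85$ | $\cdots$ |
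|---|---|---|---|---|---|
| growth rate | $2$ | $3$ | $4$ | $5$ | $\cdots$ |

For uniform and paving matroids our bounds match up to absolute constants:
$$\tfrac14\,2^d\le \mathrm{PoA}_0(d)\le 2\cdot 2^d,\qquad \tfrac1{21}\,3^d\le \mathrm{PoA}_1(d)\le 2\cdot 3^d .$$

We then show that symmetry and the matroid property alone give no improvement over general congestion games, for any degree (Theorem 7). Finally, we prove $1.5014<\mathrm{PoA}_1(1)\le 7/4$ (Theorems 10 and 11).

### Further related work

Matroid congestion games were introduced in [ARV08]. For uniform matroids with affine delays, de Jong, Klimm and Uetz [JKU16] showed that the price of anarchy is below $5/2$. Its limit for many players is $1.35188\ldots$ [JKSU17], and this bound has recently been extended to all instances [Loo26]. Our lower bounds borrow an idea from this line of work: some players use constant-delay resources, while others use private resources in their place. The use of large circuits to constrain all but the most expensive resource of a player is due to [HM24].

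Fokkema, Hoeksma and Uetz [FHU24] showed that symmetric games on graphic matroids reach $5/2$ for linear delays. Theorem 7 is a counterpart for every degree. Asymmetric games with singleton strategies were already known to reach the general bounds [CFK+11, GS07].

Bounding the price of anarchy by fitting a dual solution was developed for linear programs in [Bil18], for convex programs in [KM15], and for semidefinite programs in [Kas25]. Our affine upper bound is an argument of this kind, against a convex quadratic lower bound on the optimum.

## 2 Preliminaries

**Game format.** We are given a matroid of rank $r\ge1$ on a set $E$ of resources, and $n$ players. Each player picks a basis. We delete loops, which are never used. If $x_e$ players use resource $e$, each of them pays $\ell_e(x_e)$ for it. The social cost is $C(x)=\sum_e x_e\,\ell_e(x_e)$. For a vector $x$ and a set $S$, we write $x(S)=\sum_{e\in S}x_e$.

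**Delays.** Unless stated otherwise, each $\ell_e$ is a polynomial of degree at most $d\ge1$ with nonnegative coefficients. Such a function is nondecreasing and satisfies
$$\ell_e(\alpha t)\le\alpha^d\,\ell_e(t)\qquad\text{for all }\alpha\ge1,\ t\ge0. \tag{1}$$

**Equilibria.** Throughout, $x$ is the load vector of a pure Nash equilibrium and $o$ is the load vector of an optimal profile. We define the *cost* and the *entry cost* of a resource as
$$c_e:=\ell_e(x_e),\qquad \tau_e:=\ell_e(x_e+1).$$
By (1), every used resource satisfies $c_e\le\tau_e\le2^dc_e$.

A basis has minimum weight if and only if no single exchange improves it. A profile is therefore an equilibrium if and only if, for the basis $B$ of each player,
$$c_e\le\tau_f\quad\text{whenever } f\notin B \text{ and } e\in B \text{ lies in the unique circuit of } B+f. \tag{2}$$

**Lemma 1.** *Let $B$ be the basis of a player in an equilibrium, and let $t\ge0$. Put $\rho(t):=r-\operatorname{rank}\{e:\tau_e\le t\}$.*

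1. *The set $\{e\in B:c_e\le t\}$ spans $\{f:\tau_f\le t\}$.*
2. *We have $x(\{e:c_e>t\})\le n\rho(t)\le o(\{e:\tau_e>t\})$.*
3. *If the matroid is $j$-paving and $f\notin B$, then at least $r-j$ elements of $B$ have cost at most $\tau_f$.*

*Proof.* Let $\tau_f\le t$. If $f\in B$, then $c_f\le t$. If $f\notin B$, then by (2) all other elements of its circuit have cost at most $t$. This proves the first claim.

It follows that $B$ has at most $\rho(t)$ elements of cost above $t$. On the other hand, every basis has at least $\rho(t)$ elements of entry cost above $t$. Summing over the players gives the second claim.

The third claim follows from (2), since every circuit has at least $r-j+1$ elements. ∎

**Transversal matroids.** Our lower bounds for large degree use transversal matroids. There is a set of *slots*, each resource is adjacent to some slots, and a set of resources is independent if it can be matched into the slots. We describe a basis by naming the *occupant* of each slot. A set $X$ of slots is *closed* for a player if every occupant of a slot in $X$ has all its neighbours in $X$.

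**Lemma 2.** *Suppose that, for each player and each resource $f$ outside its basis, some closed set contains all neighbours of $f$ and has only occupants of cost at most $\tau_f$. Then the profile is an equilibrium.*

*Proof.* Let $X$ be such a set. Its occupants together with $f$ are $|X|+1$ resources with at most $|X|$ neighbours. They thus contain the circuit of $f$, and (2) holds. ∎

**Outline of the paper.** Section 3 proves the upper bounds for degree $d$ and Section 4 proves the lower bounds. Section 5 treats arbitrary girth. Affine delays are considered in Section 6.

## 3 Upper bounds by counting above a threshold

We compare the number of expensive resource uses in the two profiles. Fix $\theta>0$. Call a resource *bad* if $\ell_e(o_e)>\theta$, and *good* otherwise. Let $O=O(\theta)$ be the total optimal load on bad resources. Since
$$C(x)=\int_0^\infty x(\{e:c_e>t\})\,dt\qquad\text{and}\qquad C(o)=\int_0^\infty O(\theta)\,d\theta,$$
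we have, for any $\Lambda,\gamma>0$,
$$x(\{e:c_e>\Lambda\theta\})\le\gamma\,O(\theta)\ \text{ for all }\theta>0\quad\Longrightarrow\quad C(x)\le\gamma\Lambda\,C(o). \tag{3}$$

For integers $a\ge2$, define
$$U_a:=\{e:\tau_e>a^d\theta\},\qquad V_a:=\{e:c_e>a^d\theta\}\subseteq U_a,\qquad \rho_a:=\rho(a^d\theta).$$
Let $g_e=o_e$ if $e$ is good, and $g_e=0$ if $e$ is bad. Lemma 1 gives
$$x(V_a)\le n\rho_a\le o(U_a)\le g(U_a)+O. \tag{4}$$

The next lemma uses the integrality of the loads.

**Lemma 3.** *If $e\in U_a$, then $x_e\ge a\,g_e$. If moreover $g_e>0$ and $a\ge3$, then $e\in V_{a-1}$.*

*Proof.* We may assume $g_e=o_e\ge1$. If $x_e+1\le a\,o_e$, then (1) gives $\tau_e\le a^d\ell_e(o_e)\le a^d\theta$, a contradiction. Hence $x_e\ge a\,o_e\ge a$. Applying (1) again,
$$c_e\ \ge\ \Big(\frac{x_e}{x_e+1}\Big)^d\tau_e\ >\ \Big(\frac{a^2}{a+1}\Big)^d\theta\ \ge\ (a-1)^d\theta. \qquad∎$$

The girth enters only through the following statement.

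**Lemma 4.** *If the matroid is $j$-paving and $\rho_2\ge j+1$, then $x(V_2)\le 2\,O$.*

*Proof.* The set $L:=E\setminus U_2$ has rank at most $r-j-1$. Since any $r-j$ elements are independent, $|L|\le r-j-1$.

We claim that every resource $f$ with $o_f>x_f$ is bad. Suppose that $f$ is good. Then $\tau_f\le\ell_f(o_f)\le\theta$. Since $x_f<n$, some player does not use $f$. By Lemma 1, this player uses at least $r-j$ resources of cost at most $\theta$. Their entry costs are at most $2^d\theta$, so they all lie in $L$. This contradicts the bound on $|L|$.

Write $O=O_L+O_U$, according to whether the bad resource lies in $L$ or in $U_2$. The claim gives $o(L)-x(L)\le O_L$. Lemma 3 gives $x(U_2)\ge2(o(U_2)-O_U)$. As $x(E)=o(E)$,
$$o(U_2)-2O_U\ \le\ x(U_2)-o(U_2)\ =\ o(L)-x(L)\ \le\ O_L .$$
Thus $o(U_2)\le2O$, and the lemma follows from (4). ∎

**Theorem 5.** *If $m\ge2$ and $j<J_m$, then $\mathrm{PoA}_j(d)\le3(d+1)\,m^{d+1}$. Moreover,*
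$$\mathrm{PoA}_0(d)\le2\cdot2^d,\qquad \mathrm{PoA}_1(d)\le2\cdot3^d,\qquad \mathrm{PoA}_2(d)\le3\cdot3^d .$$

*Proof.* We begin with the small cases. Let $j=0$. Either $\rho_2=0$, in which case $x(V_2)=0$, or Lemma 4 applies. So (3) holds with $\Lambda=2^d$ and $\gamma=2$.

Let $j\in\{1,2\}$, and assume $x(V_3)>0$, so that $\rho_3\ge1$. If $\rho_2\ge j+1$, then $x(V_3)\le2O$ by Lemma 4. Otherwise, Lemma 3 and (4) give
$$nj\ \ge\ x(V_2)\ \ge\ 3g(U_3)\ \ge\ 3(n\rho_3-O).$$
Hence $3O\ge(3-j)\,n\rho_3\ge(3-j)\,x(V_3)$. So (3) holds with $\Lambda=3^d$ and $\gamma=\max\{2,\,3/(3-j)\}$.

For the general bound, put
$$\Lambda:=m^d(1+1/d)^d\le3m^d,\qquad W:=\{e:c_e>\Lambda\theta\}\subseteq V_m,\qquad N:=x(W).$$
By (3), it suffices to show that $N\le m(d+1)\,O$. Suppose that this fails. Then $N>0$, and so $\rho_m\ge1$.

If $e\in W$ and $g_e>0$, then (1) implies $x_e>m(1+1/d)\,g_e$. Hence every $e\in W$ satisfies
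$$x_e\ \ge\ m\,g_e+\frac{x_e}{d+1}. \tag{5}$$

Fix $a$ with $3\le a\le m$. Every $e\in U_a$ with $g_e>0$ lies in $V_{a-1}$, and so does all of $W$. For each such $e$, apply Lemma 3 with the largest $b\le m$ for which $e\in U_b$, and use (5) on $W$. Summing and applying (4), we obtain
$$n\rho_{a-1}\ \ge\ x(V_{a-1})\ \ge\ a\,g(U_a)+\sum_{b=a+1}^m g(U_b)+\frac{N}{d+1}\ \ge\ n\Big(a\rho_a+\sum_{b=a+1}^m\rho_b\Big)-mO+\frac N{d+1}.$$
The last two terms have a positive sum by assumption. Since the $\rho_b$ are integers,
$$\rho_{a-1}\ \ge\ a\rho_a+\sum_{b=a+1}^m\rho_b+1. \tag{6}$$

The numbers $D_a:=\sum_{i=a}^m m!/i!$ satisfy $D_m=1$ and meet (6) with equality. Indeed, $D_{m-1}=m+1$, and $D_{a-1}-D_a=a(D_a-D_{a+1})$ for $a<m$. By downward induction, $\rho_2\ge D_2=J_m\ge j+1$. Lemma 4 now gives $N\le x(V_2)\le2O$, a contradiction. ∎

## 4 Matching lower bounds

**Theorem 6.** *For every $m\ge2$ there is a constant $\kappa_m>0$ such that $\mathrm{PoA}_j(d)\ge\kappa_m m^d$ for all $j\ge J_{m-1}$ and all $d$. One can take $\kappa_2=1/4$ and $\kappa_3=1/21$.*

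*Proof.* For $m=2$, take a uniform matroid of rank two and four players. One resource has constant delay $1$, and five have delay $t^d$. Two players share the constant resource and one of the other five. The remaining two players use two private resources each. This is an equilibrium of cost at least $2\cdot2^d$. Giving each player the constant resource and one private resource costs $8$.

Now let $m\ge3$.

**Slots.** For $2\le b\le m$, let $\Delta_b:=(m-1)!/(b-1)!$. Thus $\Delta_m=1$ and $\Delta_b=b\,\Delta_{b+1}$. Let
$$P:=\prod_{a=2}^{m-1}(1+\Delta_a).$$
The slots form levels $S_1,\dots,S_m$, with $|S_1|=(P-1)\Delta_2$ and $|S_b|=\Delta_b$ for $b\ge2$. We call $S_1\cup S_2$ the *ground slots*.

**Resources.** There are $|S_1|$ *constant resources*. They have delay $1$ and are adjacent to the ground slots. Every other resource has delay $t^d$ and is an *$s$-resource* for some slot $s\in S_b$ with $b\ge2$. We say that it has *level* $b$.

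- If $b=2$, it is adjacent to the ground slots.
- If $b\ge3$, it is adjacent to $s$ and to all slots of levels below $b$.

Every resource is adjacent to all ground slots. The matroid is therefore $j$-paving for $j=\sum_{b=3}^m\Delta_b=J_{m-1}$, and hence for all larger $j$.

**The profile.** Players have types $2,\dots,m$. There are $n_m:=m!\,\Delta_2$ players of type $m$. For $2\le a<m$, there are
$$n_a:=\Delta_a\sum_{a'>a}n_{a'}$$
players of type $a$. In total, $n=Pn_m$.

The players of each type are split into teams of size $m!$. When a team *fills a slot at load $b$*, it splits into groups of $b$ players, and each group shares a newly created resource. These are the only non-constant resources.

A team of type $m$ does the following.

- It fills all ground slots with level-$2$ resources at load $1$.
- For $3\le b<m$, it fills each $s\in S_b$ with $s$-resources at load $b-1$.
- It fills the slot $s\in S_m$ with $s$-resources at load $m$.

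A team of type $a<m$ first selects a slot $s_b\in S_b$ for each $b>a$. For each $b$, these choices are spread evenly over $S_b$ among the teams of type $a$. This is possible because $\Delta_b$ divides the number of teams. The team then does the following.

- It fills $S_1$ with the constant resources.
- For $2\le b<a$, it fills each $s\in S_b$ with $s$-resources at load $b-1$.
- It fills $S_a\cup\{s_{a+1}\}$ with $s_{a+1}$-resources at load $a$.
- For $a<b<m$, it fills $(S_b\setminus\{s_b\})\cup\{s_{b+1}\}$ with $s_{b+1}$-resources at load $b$.

**The profile is an equilibrium.** We apply Lemma 2. A resource of level $b$ has load at least $b-1$, and hence entry cost at least $b^d$. For a player of type $a$, let
$$X=S_1\cup\dots\cup S_b,\quad\text{with } s_{b+1}\text{ added if } a\le b<m.$$
This set is closed and contains the neighbours of every resource of level $b$. Its occupants have cost at most $b^d$.

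Only players of type $m$ do not use the constant resources. For them the ground slots form a closed set whose occupants have cost $1$.

**A cheap profile.** Let $s\in S_{b+1}$ with $2\le b<m$. We count $s$-resources. Each type $a<b$ creates
$$\frac{n_a}{\Delta_{b+1}}\cdot\frac{\Delta_b}{b}=n_a$$
of them. Type $b$ creates
$$\frac{n_b}{\Delta_{b+1}}\cdot\frac{\Delta_b+1}{b}=n_b+\frac{n_b}{\Delta_b}=\sum_{a\ge b}n_a .$$
So there are at least $n$ such resources. In addition, type $m$ creates $n_mP\Delta_2=n\Delta_2$ resources of level $2$.

Every player can therefore fill $S_1$ with the constant resources, and every other slot with a private resource. This profile costs $nr$, where $r=P\Delta_2+J_{m-1}$. The equilibrium costs at least $n_m m^d$. We may thus take $\kappa_m=1/(Pr)$. For $m=3$ we have $P=3$ and $r=7$. ∎

## 5 Matroids of arbitrary girth

In a *singleton* congestion game, each player picks one resource from its own list. We show that symmetric matroid games can simulate these asymmetric games.

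**Theorem 7.** *Fix any class of nonnegative nondecreasing delays. The supremum of the pure price of anarchy over symmetric games on transversal matroids is at least its supremum over singleton games.*

**Remark.** For polynomials of degree at most $d$ with nonnegative coefficients, the supremum over singleton games equals the supremum over all unweighted congestion games ([CFK+11] for $d=1$ and [GS07] in general). The price of anarchy of symmetric matroid games is therefore exactly the value computed in [ADG+11].

*Proof.* Take a singleton game with player set $Q$. Player $p$ uses resource $u(p)$ in an equilibrium with loads $x$, and resource $v(p)$ in an optimum with loads $o$. The equilibrium conditions give
$$c_{u(p)}\le\min\{\tau_{u(p)},\tau_{v(p)}\}. \tag{7}$$

Let $K>|Q|$ and $q:=|Q|!$. The new game has $K$ teams of $q$ players, and slots $(p,k)\in Q\times[K]$. Each team $k$ has a supply of copies of the original resources, with the original delays. A copy of $e$ in supply $k$ is adjacent to two kinds of slots:

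- all $(p,k')$ with $u(p)=e$;
- all $(p,k)$ with $v(p)=e$.

Team $k$ uses only its own supply, and fills each slot $(p,k')$ with copies of $u(p)$. The only exception is that it fills $(p,k)$ with copies of $v(p)$ if $x_{v(p)}\ge1$ and $c_{v(p)}\le c_{u(p)}$. As in Section 4, copies of $e$ are created at load $x_e$.

If $x_e\ge1$, this creates at least $(K-1)q$ copies of $e$ in each supply. If $x_e=0$, we add $(K-1)q$ unused copies. The cost of this profile is at least $Kq(K-1)\,C(x)$.

To apply Lemma 2, fix a player of team $k$ and a copy $f$ of a resource $e$. Let $X$ be the set of slots whose occupant has cost at most $\tau_e$. The occupant of any slot $(p,k')$ has cost at most $c_{u(p)}$. By (7), $X$ contains all neighbours of $f$.

Next, consider an occupant that is a copy of $e'$. It belongs to supply $k$, and $x_{e'}\ge1$. By construction, each of its neighbouring slots has an occupant of cost at most $c_{e'}$. So $X$ is closed, and the profile is an equilibrium.

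For comparison, let every player fill each slot $(p,k)$ with a copy of $v(p)$ from supply $k$. Each player then needs $o_e$ distinct copies of $e$ from each supply. The first $(K-1)q$ players form blocks of $o_e$ players sharing $o_e$ copies. The last $q$ players each take $o_e$ of these copies, with no copy taken twice. The total cost is at most
$$Kq\big((K-1)\,C(o)+M\big),\qquad M:=\sum_e o_e(o_e+1)\,\ell_e(o_e+1).$$
Letting $K\to\infty$ finishes the proof. ∎

## 6 Paving matroids with affine delays

### 6.1 The dual fitting

We assign a price to each resource. Let
$$\pi(c,y):=c+\frac{y^2}{7c},\qquad \pi(0,0):=0.$$
This function is homogeneous, and jointly convex for $c>0$.

**Lemma 8.** *Suppose that prices $0\le y_e\le\frac74\tau_e$ and a number $Y$ satisfy the following two conditions.*

1. *Every basis $B'$ has $y(B')\ge Y$.*
2. *The basis $B$ of every player in the equilibrium has $\sum_{e\in B}\pi(c_e,y_e)\le Y$.*

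*Then $C(x)\le\frac74C(o)$.*

*Proof.* We claim that
$$\tfrac74\,o_e\ell_e(o_e)-y_eo_e\ \ge\ -\frac{x_ey_e^2}{7c_e},$$
where the right side is read as zero if $x_ec_e=0$.

If $o_e>x_e$, the left side is nonnegative because $\ell_e(o_e)\ge\tau_e$. Suppose that $1\le o_e\le x_e$. If $c_e=0$, then $\tau_e=y_e=0$. Otherwise $\ell_e(o_e)\ge c_eo_e/x_e$, and completing the square gives the claim. The case $o_e=0$ is trivial.

Summing over all resources and using both conditions,
$$\tfrac74C(o)\ \ge\ nY-\sum_e\frac{x_ey_e^2}{7c_e}\ \ge\ \sum_ex_ec_e. \qquad∎$$

We first need a numerical lemma. Define
$$p(y):=y-1-\frac{y^2}{7},\qquad q(y):=y-\frac12-\frac{2y^2}{7},\qquad K(y):=2-y+\frac{y^2}{14}.$$
The values $p(y)$, $q(y)$ and $-K(y)$ are equal to $y-\pi(c,y)$ for $c=1$, $c=\frac12$ and $c=2$, respectively. Note that $q\ge p$ on $[0,\frac74]$ and $p\ge-K$ on $[0,\frac72]$.

**Lemma 9.** *For all integers $k\ge0$ and $h\ge1$ there are $\mu\in[\frac78,\frac74]$ and $\lambda\in[\mu,\frac72]$ with $K(\lambda)\ge\max\{0,-p(\mu)\}$ and*
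$$\tfrac5{32}k+h\,p(\mu)\ \ge\ K(\lambda), \tag{I}$$
$$h\,q(\mu)+k\,u\ \ge\ K(\lambda), \tag{II}$$
$$\tfrac5{32}k+p(\lambda)+h\,v\ \ge\ 0, \tag{III}$$
*where $u:=\frac38-\frac27\mu^2$ and $v:=\mu-1-\frac17\lambda^2$.*

*Proof.* We use five pairs. In the table, $K(\lambda)$ is rounded up and the last five columns are rounded down. In every row, $K(\lambda)>0.07>-p(\mu)$.

| row | $\mu$ | $\lambda$ | $K(\lambda)$ | $p(\mu)$ | $q(\mu)$ | $u$ | $p(\lambda)$ | $v$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $7/4$ | $9/4$ | $.112$ | $.312$ | $.375$ | $-.500$ | $.526$ | $.026$ |
| 2 | $8/7$ | $23/10$ | $.078$ | $-.044$ | $.269$ | $.001$ | $.544$ | $-.613$ |
| 3 | $13/10$ | $2$ | $.286$ | $.058$ | $.317$ | $-.108$ | $.428$ | $-.272$ |
| 4 | $7/5$ | $19/10$ | $.358$ | $.120$ | $.340$ | $-.185$ | $.384$ | $-.116$ |
| 5 | $8/7$ | $17/10$ | $.507$ | $-.044$ | $.269$ | $.001$ | $.287$ | $-.270$ |

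If $3h\ge4k+1$, use row 1. The left side of (II) is $(3h-4k)/8\ge1/8$, and (I) and (III) are immediate.

From now on $k\ge3h/4$, and in particular $k\ge1$. If $h=1$, use row 2. All three left sides increase with $k$, and the inequalities hold at $k=1$. If $(k,h)\in\{(2,2),(3,2),(4,3)\}$, row 3 works by substitution.

If $5k\le9h-10$, use row 4. Here $h,k\ge3$, which gives (I). The left side of (II) is at least $.007h+.37$. Inequality (III) holds since $\frac5{32}\cdot\frac34>.116$.

In the remaining cases $h\ge2$ and $k\ge1.8(h-1)$, with $k\ge4$ if $h=2$ and $k\ge5$ if $h=3$. Use row 5. The left side of (I) is at least $.537$ for $h=2$, at least $.649$ for $h=3$, and at least $.237h-.282$ for $h\ge4$. The left side of (II) is at least $.538$. The left side of (III) is at least $.011h+.005$. ∎

**Theorem 10.** *Symmetric paving matroid congestion games with affine delays have pure price of anarchy at most $7/4$.*

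*Proof.* **Structure of the equilibrium.** Run the greedy algorithm on the entry costs, obtaining a basis $g_1,\dots,g_r$. Put
$$G:=\{g_1,\dots,g_{r-2}\},\qquad H:=\operatorname{cl}\{g_1,\dots,g_{r-1}\},\qquad A:=\tau_{g_{r-1}},\qquad T:=\tau_{g_r},$$
with $A:=0$ if $r=1$. Since the matroid is paving, $g_1,\dots,g_{r-1}$ have the $r-1$ smallest entry costs. We record four properties. In the last two, $B$ is the basis of a player and $e^*$ is its most expensive element.

- **(P1)** We have $\tau_e\le A\le T$ on $G$, $\tau_e\ge A$ outside $G$, and $\tau_e\ge T$ outside $H$.
- **(P2)** Every used resource satisfies $\tau_e/2\le c_e\le\tau_e$.
- **(P3)** We have $c_{e^*}\le T$. All other elements of $B$ have cost at most $A$, and at most $\tau_f$ for every $f\notin B$.
- **(P4)** Either $c_{e^*}\le A$, or $B-e^*\subseteq H$.

Properties (P3) and (P4) follow from Lemma 1, applied with $t=T$ and $t=A$. For (P4), note that $r-1$ elements which span $H$ must lie in $H$.

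**Reduction to powers of two.** Draw $\xi$ uniformly from $[1,2)$. For $z=2^is$ with $i\in\mathbb Z$ and $s\in[1,2)$, let $\varphi(z)=2^{i+1}$ if $\xi<s$, and $\varphi(z)=2^i$ otherwise. Let $\varphi(0)=0$. This map is nondecreasing, commutes with doubling, and satisfies $\mathbb E\varphi(z)=z$.

Applying $\varphi$ to all the numbers $c_e,\tau_e,A,T$ preserves (P1)–(P4). Suppose that for each outcome we find prices satisfying the conditions of Lemma 8 for the rounded numbers. By the convexity of $\pi$, the expected prices then satisfy these conditions for the original numbers. We may thus assume that all the numbers are zero or powers of two, and we use only (P1)–(P4).

If $A=0$, set $y_e=0$ on $H$, and $y_e=Y=\frac74T$ outside $H$. The case $T=0$ is trivial. Otherwise $B-e^*$ lies in $H$ and has cost zero, while $c_{e^*}\in\{T/2,T\}$. Hence $\pi(c_{e^*},Y)\le Y$, as required. From now on we scale so that $A=1$.

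**The prices.** Let $G':=\{g\in G:\tau_g\le\frac12\}$. All resources outside $G'$ have entry cost at least $1$. Let $k$ be the number of $g\in G'$ with $\tau_g=\frac12$, and let $h:=r-1-|G'|\ge1$. Take $\mu,\lambda$ from Lemma 9. We fit the prices as follows:

- $y_g:=\frac74\tau_g$ for $g\in G'$;
- $y_e:=\mu$ for $e\in H\setminus G'$;
- $y_e:=\lambda'$ for $e\notin H$, where $\lambda'$ equals $\mu$, $\lambda$ or $\frac74T$ according as $T=1$, $T=2$ or $T\ge4$.

These prices satisfy $y_e\le\frac74\tau_e$. Every basis has an element outside $H$, and therefore has price at least
$$Y:=y(G')+h\mu+\lambda'.$$

It remains to check the second condition of Lemma 8. Fix the basis $B$ of a player. It contains every $g\in G'$ with $\tau_g\le\frac14$. Otherwise, (P2) and (P3) would place $r-1$ elements of $B$ in $G'$, which is too small.

Let $b\le k$ be the number of elements of $G'$ missing from $B$, and let $w\ge1$ be the number of elements of $B$ outside $H$. Then $B$ has $h+1+b-w$ elements in $H\setminus G'$. Call $\sigma_e:=y_e-\pi(c_e,y_e)$ the *slack* of $e$. The condition to be checked reads
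$$\sigma(B)\ \ge\ y(B)-Y\ =\ b\big(\mu-\tfrac78\big)+(w-1)(\lambda'-\mu). \tag{8}$$

For $g\in B\cap G'$ we have $c_g\in\{\tau_g/2,\tau_g\}$, and so $\sigma_g\ge\frac5{16}\tau_g$. The elements of $B\cap G'$ thus have total slack at least $\frac5{32}(k-b)$.

By (P2)–(P4), each element of $B\cap(H\setminus G')$ has cost $\frac12$ or $1$. Its slack is then $q(\mu)$ or $p(\mu)$, respectively. We will also use that, for $0\le b\le k$,
$$\tfrac5{32}(k-b)+(h+b)\,q(\mu)-b\big(\mu-\tfrac78\big)\ \ge\ K(\lambda). \tag{9}$$
Indeed, the left side is affine in $b$. The inequality follows from (I) at $b=0$, and it is (II) at $b=k$.

**Case $T\ge2$.** An element of $B$ outside $H$ has cost $T/2$ or $T$. Its slack is at least $-K(\lambda)$ if $T=2$, and is positive if $T\ge4$.

- If $b=0$ and $w=1$, then (8) follows from (I).
- If $b\ge1$, then all elements of $B-e^*$ have cost at most $\frac12$ by (P3), and so lie in $H$. Hence $w=1$, the elements of $B\cap(H\setminus G')$ have slack $q(\mu)$, and (8) follows from (9).
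- If $b=0$ and $w\ge2$, then all costs in $B$ are at most $1$ by (P4). Hence $T=2$, and the elements outside $H$ have cost $1$. It suffices to show
$$\tfrac5{32}k+(h+1-w)\,p(\mu)+w\,p(\lambda)\ \ge\ (w-1)(\lambda-\mu).$$
Both sides are affine in $w$. The inequality follows from (I) at $w=1$, and it is (III) at $w=h+1$.

**Case $T=1$.** The $h+1+b$ elements of $B\setminus G'$ have price $\mu$ and cost $\frac12$ or $1$.

- If $b=0$, then (I) gives $\sigma(B)\ge K(\lambda)+p(\mu)\ge0$.
- If $b\ge1$, then at most one of these elements has cost $1$, by (P3). Inequality (9) gives $\sigma(B)-b(\mu-\frac78)\ge K(\lambda)+p(\mu)\ge0$.

Thus (8) holds in all cases. ∎

### 6.2 A lower bound

**Theorem 11.** *There is a symmetric paving matroid congestion game with affine delays whose pure price of anarchy is at least $46035/30661>1.5014$.*

*Proof.* The bases are all sets of four resources that are not contained in a fixed set $H$. This is a paving matroid. The set $H$ consists of:

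- a resource $g$ with constant delay $1$;
- two resources $h_1,h_2$ with delay $2t/5$;
- $78$ *small* resources with delay $t$.

Outside $H$ there are a resource $z$ with delay $4t/31$ and $30$ *large* resources with delay $2t$. There are $41$ players.

| players | basis | costs |
|---|---|---|
| $5$ | $g,h_1,h_2,z$ | $1,2,2,4$ |
| $26$ | three private small resources, and $z$ | $1,1,1,4$ |
| $10$ | $g$, and three private large resources | $1,2,2,2$ |

Resources outside $H$ have entry cost at least $4$, so no player gains by adding one. Resources in $H-g$ have entry cost at least $2$, and $g$ has entry cost $1$. A player in the first two rows can exchange an element of $H$ only for another element of $H$. Hence (2) holds for every player. The equilibrium costs $45+182+70=297$.

Now give $g$ to all players. Give two private small resources to each of $39$ players, and $h_1,h_2$ to the other two. Give a private large resource to each of $30$ players, and $z$ to the other $11$. The cost is
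$$41+78+\frac{16}5+60+\frac{484}{31}=\frac{30661}{155}.$$
Dividing gives the stated ratio. ∎

## 7 Concluding remarks

We determined how fast the price of anarchy of symmetric matroid congestion games grows with the degree, for every value of the rank minus the girth. The equilibrium conditions force the coranks of a chain of flats to grow factorially, and the girth limits how long such a chain can be. This explains both the integer growth rates and the values $1,4,17,86,\dots$ at which they jump.

Two gaps remain. For $j\ge3$, our bounds on $\mathrm{PoA}_j(d)$ differ by a factor of order $d$. For paving matroids with affine delays, the exact value in $[1.5014,\,1.75]$ is still open. Lemma 8 treats optimal loads below $x_e$ as real numbers, and exploiting their integrality is a natural way to lower the upper bound.
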